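\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{notation}[Theorem]{Notation}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\newterm}{\textsf}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sEnd}{\mathcal{E}nd\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\Spec}{Spec}
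\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gr}{Gr}

\title[Tilting bundles need not glue]{Tilting bundles on locally toric GIT quotients need not glue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a projective small resolution of an affine variety, with fibres of dimension at most two, which has tilting bundles Zariski locally on the base but has no global tilting bundle of any rank. The resolution is a GIT quotient by a torus and is \'etale locally toric. By a theorem of Van den Bergh, no such example exists with fibres of dimension at most one.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Van den Bergh \cite{VdB04} constructed a tilting bundle on $X$ for every projective morphism $f:X\rightarrow Z$ to an affine variety such that $Rf_\ast\OO_X=\OO_Z$ and all fibres have dimension at most one. This describes the derived category of $X$ by a single algebra. It explains the derived equivalence of the two sides of a threefold flop, and it led to the notion of a non-commutative crepant resolution.

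Variation of geometric invariant theory (VGIT) gives a second source of derived equivalences \cite{HW12,HL15,BFK19}. Favero and Kelly \cite{FK17} used it to compare the different Batyrev-Borisov mirrors of a Calabi-Yau complete intersection, and Malter \cite{Mal22} used it to compare these with the mirror of Libgober and Teitelbaum. One would like the quotients by tori that occur in such arguments to be described by tilting bundles as well. This involves a local problem and a global one. The local problem is to find tilting bundles on toric GIT quotients; see \cite{SVdB17,VdB22,MS26}. The global problem is to pass from local tilting bundles to a global one. Kawamata \cite{Kaw17} points out that globalisation is not immediate for the tilting method.

In this paper, we show that the global problem has a negative answer in general, even if the base is affine and the local problem is solved by line bundles.

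\begin{Theorem}\label{Thm:main}
There exist a smooth complex variety $X$, a normal affine variety $Z$ and a small projective birational morphism $f:X\rightarrow Z$ with the following properties.
\begin{enumerate}[(i)]
\item We have $X=\widetilde Z\sslash_\chi G$ and $Z=\widetilde Z\sslash G$ for a torus $G$ acting on a smooth affine variety $\widetilde Z$. The morphism $f$ is toric \'etale locally on $Z$, its fibres have dimension at most two, and $Rf_\ast\OO_X=\OO_Z$.
\item Every point of $Z$ has an affine Zariski neighbourhood $Z'$ such that $f^{-1}(Z')$ has a tilting bundle which is a direct sum of nine line bundles.
\item The variety $X$ has no tilting bundle.
\end{enumerate}
\end{Theorem}

By Van den Bergh's theorem, the bound on the fibre dimension is sharp. The closest positive result is due to Toda and Uehara \cite{TU10}. They construct a tilting bundle for fibres of dimension at most two, provided that $R^2f_\ast\mathcal L^{-1}=0$ for some ample globally generated line bundle $\mathcal L$. Theorem \ref{Thm:main} shows that their hypothesis cannot be replaced by the local existence of tilting bundles.

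The counterexamples to King's conjecture of Hille-Perling \cite{HP06} and Efimov \cite{Efi14} exclude tilting bundles that are sums of line bundles. On rational surfaces this failure disappears once summands of higher rank are allowed \cite{HP14}. Here all ranks are excluded. The obstruction is an inequality for the first Chern class of a rigid bundle on a surface, in the spirit of the work of Dr\'ezet and Le Potier \cite{DLP85}.

We state plainly what is not proved. Our variety $X$ is not globally toric and $f$ is not crepant. So we do not settle the gluing problem in the Calabi-Yau case, which is the case needed for mirror constructions. Nor do we settle Van den Bergh's conjecture that Gorenstein affine toric varieties have non-commutative crepant resolutions.

Section \ref{sec:Back} collects the facts we need on tilting bundles and quotients by tori. In Section \ref{sec:con} we construct the toric local models and assemble them into $X$, which gives (i) and (ii). Section \ref{sec:obs} contains the obstruction and the proof of Theorem \ref{Thm:main}.

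\section{Background}\label{sec:Back}

\noindent We work over $\C$. Our reference for toric geometry is \cite{CLS}. Picard groups and character groups are written additively.

\subsection{Tilting bundles}

\begin{definition}
A vector bundle $T$ on a variety $X$ is a \newterm{generator} if $\RHom(T,\mathcal F)=0$ implies $\mathcal F=0$ for every object $\mathcal F$ of the derived category of quasi-coherent sheaves. It is a \newterm{tilting bundle} if, in addition, $\Ext^i(T,T)=0$ for all $i>0$.
\end{definition}

The pullback of a generator along an affine morphism is a generator, by adjunction. Let $f:X\rightarrow Z$ be projective with $Z$ affine, and let $U\rightarrow Z$ be \'etale with $U$ affine. By flat base change, a tilting bundle on $X$ pulls back to a tilting bundle on $X\times_ZU$. Conversely, if $U\rightarrow Z$ is surjective and the pullback of $T$ is tilting, then $T$ is tilting.

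Let $T$ be a vector bundle of rank $r$ on a smooth projective rational surface with canonical class $K$. Put $L=c_1(T)$, $\kappa=-K\cdot L$ and $m=\operatorname{ch}_2(T)$. The Riemann-Roch theorem gives
\begin{equation}\label{eq:RR}
\chi(T)=r+m+\tfrac{\kappa}{2},\quad \chi(T^\vee)=r+m-\tfrac{\kappa}{2},\quad \chi(\sEnd T)=r^2+2rm-L^2.
\end{equation}
We call the rational divisor class $L/r$ the \newterm{slope} of $T$.

\subsection{GIT quotients and \'etale slices}

Let a torus $G$, with character group $\widehat G$, act on an affine scheme $Y$ of finite type. For $\xi\in\widehat G$, let $\C_\xi$ be the representation of weight $\xi$ and let $\OO(\xi)$ be the linearised line bundle $Y\times\C_\xi$. For $\chi\in\widehat G$ we have a projective morphism
\[
Y\sslash_\chi G=\Proj\bigoplus_{d\ge0}H^0(Y,\OO(d\chi))^G\longrightarrow Y\sslash G=\Spec\C[Y]^G.
\]
We write $Y^{ss}$ for the $\chi$-semistable locus. We write $Y^{\circ}\subseteq Y^{ss}$ for the open set of points with trivial stabiliser whose orbit is closed in $Y$.

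Taking invariants is exact. Hence, if $y$ has closed orbit and stabiliser $H$, and $\mathcal T$ is an equivariant vector bundle, then
\begin{equation}\label{eq:eval}
H^0(Y,\mathcal T)^G\longrightarrow(\mathcal T_y)^H\quad\text{is surjective.}
\end{equation}

\begin{Theorem}[Luna \cite{Lun73}]\label{Thm:Luna}
Let $y\in Y$ be a smooth point with closed orbit and stabiliser $H$, and let $W$ be the normal space to the orbit at $y$. There exist an affine variety $U$, a point $u\in U$, and \'etale maps $U\rightarrow Y\sslash G$ and $U\rightarrow W\sslash H$ sending $u$ to the images of $y$ and $0$, together with a $G$-isomorphism over $U$
\[
Y\times_{Y\sslash G}U\cong(G\times^HW)\times_{W\sslash H}U.
\]
\end{Theorem}

After shrinking $U$, we may assume that $u$ is the only point over the image of $0$. Semi-invariants commute with flat base change, so $Y\sslash_\chi G$ and $W\sslash_{\chi|_H}H$ become isomorphic over $U$.

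We also use two properties of the equivariant Picard group of a smooth $G$-variety, which equals its equivariant Chow group in codimension one \cite{EG98}. Restriction to an invariant open subset is surjective, and it is bijective if the complement has codimension at least two. Pullback to an equivariant vector bundle, or to a torsor under one, is bijective.

\section{The local and the global constructions}\label{sec:con}

\subsection{A toric surface of degree three}

Let $S$ be the smooth toric surface whose rays are generated by the nine lattice points on the boundary of the triangle with vertices $(-1,-1)$, $(2,-1)$ and $(-1,2)$. It is the ambient surface of the Batyrev mirror of a plane cubic. Its canonical class $K$ satisfies $K^2=3$, and $-K$ is nef.

The rays $\pm(1,0)$ and $\pm(0,1)$ give a birational morphism $\sigma:S\rightarrow\PP^1\times\PP^1$. It factors as follows. First we blow up three distinct points $p_1,p_2,p_3$, which adds the rays $(1,-1)$, $(-1,1)$ and $(-1,-1)$. Then we blow up one point over $p_1$ and one point over $p_2$, which adds $(2,-1)$ and $(-1,2)$.

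\begin{notation}
Let $E_1,\dots,E_5$ be the total transforms of the five exceptional curves, in this order, and let $F_1,F_2$ be the pullbacks of the two rulings. Then
\[
K=-2F_1-2F_2+E_1+\dots+E_5.
\]
We fix smooth curves $C_i\in|F_i|$, $i=1,2$, disjoint from the $E_j$. They meet in one point $x$. Let $\mathcal C\subset\Pic(S)$ consist of the nine classes
\[
0,\quad E_1,\ E_2,\ E_3,\quad F_1,\ F_2,\quad F_1+F_2-E_4,\ F_1+F_2-E_5,\quad F_1+F_2.
\]
\end{notation}

The collection $\mathcal C$ is obtained by the augmentation procedure of Hille and Perling \cite{HP11}. We need to know that its vanishing properties survive twisting by the rulings.

\begin{Lemma}\label{Lem:collection}
The bundle $\bigoplus_{D\in\mathcal C}\OO_S(D)$ is a generator. Moreover,
\[
H^i(S,\OO_S(D'-D+a_1F_1+a_2F_2))=0
\]
for all $D,D'\in\mathcal C$, $a_1,a_2\ge0$ and $i>0$.
\end{Lemma}

\begin{proof}
The triangulated category generated by these line bundles contains all pullbacks from $\PP^1\times\PP^1$. It also contains $\OO_{E_i}(E_i)$ for $i\le3$ and $\OO_{E_j}$ for $j\ge4$. Generation follows by applying Orlov's blow-up formula \cite{Orl92} to the two rounds of blow-ups.

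Pushing forward one blow-up at a time gives $R\sigma_\ast\OO_S(\sum_{i\in I}E_i)=\OO$ for every subset $I$. In the same way, $R\sigma_\ast\OO_S(-E_i)$ is the ideal sheaf of a point, and $R\sigma_\ast\OO_S(-E_i-E_j)$ is an ideal sheaf of colength two for $i\le3<j$. If $E_i-E_{i'}$ is a non-zero difference of two members of $\mathcal C$, then $E_i$ and $E_{i'}$ lie over different points. Therefore $R\sigma_\ast\OO_S(D'-D)$ is one of the following:
\begin{itemize}
\item $\OO$, $\OO(1,0)$ or $\OO(0,1)$, tensored with an ideal sheaf of colength at most one;
\item $\OO(1,1)$, tensored with an ideal sheaf of colength at most two;
\item a line bundle $\OO(a,b)$ with $a=-1$ or $b=-1$.
\end{itemize}
None of these has higher cohomology, which proves the case $a_1=a_2=0$.

Every class $M=D'-D+a_1F_1+a_2F_2$ has degree at least $-1$ on both $C_i$. The general case thus follows by induction from the sequences
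\[
0\rightarrow\OO_S(M)\rightarrow\OO_S(M+F_i)\rightarrow\OO_{C_i}(M\cdot F_i)\rightarrow0.\qedhere
\]
\end{proof}

\subsection{The toric local models}\label{sec:local}

Put $N=402$. Fix an ample class $B$ such that $B+D'-D$ is nef for all $D,D'\in\mathcal C$. For any class $B'$ with $B'-B$ nef, define
\[
X_{B'}=\tot\left(\OO_S(-F_1)^{\oplus N}\oplus\OO_S(-F_2)^{\oplus N}\oplus\OO_S(-B)\oplus\OO_S(-B')\right).
\]
Let $H$ be the torus with character group $\Pic(S)$, and let $D_\rho$ denote the nine boundary divisors of $S$. Consider the representation
\[
W_{B'}=\bigoplus_\rho\C_{D_\rho}\oplus\C_{-F_1}^{\oplus N}\oplus\C_{-F_2}^{\oplus N}\oplus\C_{-B}\oplus\C_{-B'}
\]
of $H$, and put $Z_{B'}=W_{B'}\sslash H$. None of the weights is zero, and their sum is
\begin{equation}\label{eq:det}
-K-NF_1-NF_2-B-B'.
\end{equation}

\begin{Proposition}\label{Prop:local}
\begin{enumerate}[(a)]
\item For every ample class $A$, the torus $H$ acts freely on the $A$-semistable locus and $W_{B'}\sslash_AH=X_{B'}$.
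\item The complement of $W_{B'}^\circ$ in $W_{B'}$ has codimension at least two.
\item The fibres of $X_{B'}\rightarrow Z_{B'}$ have dimension at most two. The fibre over the origin is the zero section $S$.
\item The pullback of $\bigoplus_{D\in\mathcal C}\OO_S(D)$ is a tilting bundle on $X_{B'}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $x_\rho$ for the first nine coordinates. In a monomial of weight $dA$ with $d>0$, the factor in the variables $x_\rho$ has ample degree. It corresponds to a lattice point of an ample polygon, and such a point lies on at most two edges, which are adjacent. So this factor lies in the irrelevant ideal of $S$. Conversely, $A$ has no base points. Hence the semistable locus is the product of the Cox open set of $S$ with $\C^{2N+2}$, which gives (a).

For (b), take a point with at most one vanishing coordinate. The weights of its non-zero coordinates include the seven classes $D_\rho$ with $\rho$ outside some maximal cone, and these form a basis of $\Pic(S)$. They also include $-B$ or $-B'$. An ample class has positive coefficients in this basis. So these weights generate $\Pic(S)$ as a group and $\Pic(S)_\R$ as a cone. Thus the stabiliser is trivial and the orbit is closed.

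The classes $F_1,F_2,B,B'$ are globally generated. Hence $X_{B'}\rightarrow S\times Z_{B'}$ is a closed embedding, and the functions of positive degree along the fibres of $X_{B'}\rightarrow S$ cut out the zero section. This gives (c).

The bundle in (d) is a generator because $X_{B'}\rightarrow S$ is affine. Its self-extensions are direct sums of the cohomology groups of the classes
\[
D'-D+a_1F_1+a_2F_2+bB+b'B',\qquad a_1,a_2,b,b'\ge0.
\]
If $b+b'>0$, this class is nef and has no higher cohomology by Demazure vanishing \cite[Theorem 9.2.3]{CLS}. Otherwise Lemma \ref{Lem:collection} applies.
\end{proof}

\subsection{Picking the torus}

Consider the open cone
\[
\Gamma=\left\{v\in\Pic(S)_\R\text{ ample}\ \Big\vert\ v^2>\tfrac{3}{10}(K\cdot v)^2,\ \ v\cdot(F_1+F_2)<-2K\cdot v\right\}.
\]
The nef class $-K$ satisfies both strict inequalities, so $\Gamma$ is non-empty. Put
\[
\Gamma_0=\left\{v\in\Gamma\ \big\vert\ -K\cdot v\le\tfrac16\right\},\qquad \mathfrak B=\{0\}\cup\Gamma_0\cup(-\Gamma_0).
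\]
In Section \ref{sec:obs} we will see that a tilting bundle on a local model never has its slope on $S$ in $\Pic(S)+\mathfrak B$. This set is small, and a single fibre can avoid it. The idea is to use many fibres whose slopes are all determined by one vector.

\begin{Proposition}\label{Prop:markings}
There exist a lattice $\widehat G$, an element $\chi\in\widehat G$ and a finite set $\Pi$ of surjections $\pi:\widehat G\rightarrow\Pic(S)$ such that:
\begin{enumerate}[(a)]
\item $\pi(\chi)$ is ample for all $\pi\in\Pi$;
\item for every $w\in\widehat G_\R$ there is a $\pi\in\Pi$ with $\pi(w)\in\Pic(S)+\mathfrak B$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\ell_1,\dots,\ell_7$ be a basis of the dual of $\Pic(S)$ and put $\ell_0=0$. On $P=\Pic(S)\oplus\Z$, the functionals $\lambda_j(D,n)=\ell_j(D)+n$, for $0\le j\le7$, form a basis of the dual lattice. Give $P_\R$ the norm $\|w\|=\max_j|\lambda_j(w)|$.

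Fix an integral class $A\in\Gamma$. As $\Gamma$ is open, there is an integer $k>0$ such that $A+D/k\in\Gamma$ for all $(D,n)\in P_\R$ of norm at most one. Define
\[
\varpi_j:P\rightarrow\Pic(S),\qquad\varpi_j(D,n)=D+k\lambda_j(D,n)A.
\]
This map is surjective, since it sends $(D,-\ell_j(D))$ to $D$. It sends $(0,1)$ to $kA$.

Let $w\in P_\R$ be non-zero, and choose $j$ with $|\lambda_j(w)|=\|w\|$. Writing $w/\lambda_j(w)=(D,n)$, we get
\[
\varpi_j(w)=k\lambda_j(w)(A+D/k)\in\pm\Gamma.
\]
Hence there is an integer $q>0$ such that every $w$ with $\|w\|\le1/q$ satisfies $\varpi_j(w)\in\mathfrak B$ for some $j$.

Now let $s=q^8+1$, $\widehat G=P^{\oplus s}$ and $\chi=((0,1),(0,2),\dots,(0,s))$. Let $\Pi$ consist of the maps
\[
(w_1,\dots,w_s)\longmapsto\varpi_j(w_b-w_a),\qquad1\le a<b\le s,\quad0\le j\le7.
\]
They are surjective and send $\chi$ to $(b-a)kA$, which proves (a). The torus $P_\R/P$ is a union of $q^8$ cubes of side $1/q$. So for any $(w_1,\dots,w_s)$ there are $a<b$ such that $w_b-w_a$ is within $1/q$ of a point of $P$. This proves (b).
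\end{proof}

Let $G$ be the torus with character group $\widehat G$. Each $\pi\in\Pi$ identifies $H$ with a subtorus $H_\pi\subseteq G$. For an integer $M$, put
\[
B_\pi=M\pi(\chi)-K-NF_1-NF_2-B.
\]
We fix $M$ so large that $B_\pi-B$ is nef for all $\pi$. We write $W_\pi$, $X_\pi$ and $Z_\pi$ for the objects of $\S$\ref{sec:local} with $B'=B_\pi$, regarding $W_\pi$ as a representation of $H_\pi$. All the $W_\pi$ have dimension $n=2N+11$, and by \eqref{eq:det}
\begin{equation}\label{eq:detW}
\det W_\pi\cong\C_{-M\chi}|_{H_\pi}.
\end{equation}

\subsection{Assembling the local models}

We need a variety that contains all the local models and has few line bundles. We obtain it from a universal zero locus.

\begin{Proposition}\label{Prop:global}
There is a smooth irreducible affine $G$-variety $\widetilde Z$ such that $G$ acts freely on $\widetilde Z^{ss}$ and such that
\[
f:X=\widetilde Z\sslash_\chi G\longrightarrow Z=\widetilde Z\sslash G
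\]
has the following properties.
\begin{enumerate}[(a)]
\item There are affine \'etale neighbourhoods $(U_\pi,u_\pi)\rightarrow(Z,z_\pi)$, for $\pi\in\Pi$, which cover $Z$. There are \'etale maps $U_\pi\rightarrow Z_\pi\times\mathbb A^c$, with $u_\pi$ the only point over the origin, and isomorphisms
\[
X\times_ZU_\pi\cong(X_\pi\times\mathbb A^c)\times_{Z_\pi\times\mathbb A^c}U_\pi
\]
over $U_\pi$. These identify $\OO(\xi)$ with the pullback of $\OO_S(\pi(\xi))$ for all $\xi\in\widehat G$. In particular, $S_\pi=f^{-1}(z_\pi)$ is identified with $S$.
\item The morphism $f$ is birational and small.
\item For every line bundle $\mathcal L$ on $X$ there is a $\xi\in\widehat G$ such that $\mathcal L|_{S_\pi}\cong\OO_S(\pi(\xi))$ for all $\pi\in\Pi$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{The ambient space.} Let $V_\pi=\bigoplus_\beta(\C_\beta\oplus\C_{-\beta})$, where $\beta$ runs through a basis of $\ker\pi$, and put $V=\bigoplus_\pi V_\pi$. Let $v_\pi\in V$ have all coordinates equal to one in $V_\pi$ and equal to zero elsewhere. Its orbit is closed and its stabiliser is $H_\pi$.

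Extend each $W_\pi$ to a representation of $G$ by lifting its weights, and put $E=\bigoplus_\pi W_\pi$. Let $I\subset\End(E)$ be the smooth affine variety of idempotents of rank $n$. Sending an idempotent to its image makes $I$ a torsor under a vector bundle over $\Gr(n,E)$. The projection $e_\pi$ onto $W_\pi$ is a $G$-fixed point of $I$. Let $\mathcal S$ denote the tautological bundle of $\Gr(n,E)$ and its pullbacks. Define
\[
Y=\{(v,e,w)\in V\times I\times E\ \vert\ ew=w\},\qquad y_\pi=(v_\pi,e_\pi,0).
\]
Thus $Y$ is the total space of $\mathcal S$ over $V\times I$. The point $y_\pi$ has closed orbit and stabiliser $H_\pi$, and
\begin{equation}\label{eq:PicY}
\Pic^G(Y)=\Pic^G(\Gr(n,E))=\widehat G\oplus\Z\cdot\det\mathcal S.
\end{equation}

\emph{The equations.} Let $\mathcal T$ be the pullback to $Y$ of the tangent bundle of $V\times I$. Write $\mathcal T_{y_\pi}=T_\pi^0\oplus T_\pi'$, where $T_\pi^0$ is the $H_\pi$-invariant part and $T'_\pi$ is the sum of the other weight spaces. Then
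\[
T_{y_\pi}Y=T_\pi^0\oplus T_\pi'\oplus W_\pi,
\]
and the tangent space to the orbit lies in $T^0_\pi$. If $J$ is the ideal of this orbit, the map $H^0(J\mathcal T)^G\rightarrow H^0(J\mathcal T/J^2\mathcal T)^G$ is surjective. So there is an invariant section $s_\pi$ of $\mathcal T$ which vanishes at $y_\pi$ and whose derivative there is the projection onto $T'_\pi$.

Choose a finite-dimensional subspace $\mathcal A\subset H^0(Y,\mathcal T)^G$ which contains all the $s_\pi$ and generates $H^0(Y,\mathcal T)^G$ as a $\C[Y]^G$-module. Let $G$ act trivially on $\mathcal A$, and consider the affine $G$-scheme
\[
Y'=\{(y,s)\in Y\times\mathcal A\ \vert\ s(y)=0\}.
\]
By \eqref{eq:eval}, the evaluation map $\mathcal A\rightarrow\mathcal T_y$ is surjective for $y\in Y^\circ$. Hence $(Y')^\circ$ is an equivariant vector bundle over $Y^\circ$.

Again by \eqref{eq:eval}, the image of $\mathcal A$ in $\mathcal T_{y_\pi}$ is $T_\pi^0$. So the derivative of $(y,s)\mapsto s(y)$ at $(y_\pi,s_\pi)$ is surjective. Therefore $Y'$ is smooth at this point. Its normal space to the orbit is the direct sum of $W_\pi$ and a trivial representation $\C^c$ of $H_\pi$.

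\emph{Proof of (a) and (b).} Let $z_\pi\in Y'\sslash G$ be the image of $(y_\pi,s_\pi)$, and let $U_\pi$ be given by Theorem \ref{Thm:Luna}. The union of the images of the $U_\pi$ is an open set containing the finitely many points $z_\pi$. Choose a principal open subset $Z$ of $Y'\sslash G$ which lies in this union and contains all the $z_\pi$. Let $\widetilde Z$ be its preimage in $Y'$, and replace each $U_\pi$ by the preimage of $Z$.

By Theorem \ref{Thm:Luna} and Proposition \ref{Prop:local}(a), the scheme $\widetilde Z$ is smooth, $G$ acts freely on $\widetilde Z^{ss}$, and (a) holds. By Proposition \ref{Prop:local}(b), the complement of $\widetilde Z^\circ$ has codimension at least two. Since $\widetilde Z^\circ$ is open in a vector bundle over $Y^\circ$, it follows that $\widetilde Z$ is irreducible. The morphism $f$ is an isomorphism over $\widetilde Z^\circ/G$, which gives (b).

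\emph{Proof of (c).} We have $\Pic(X)=\Pic^G(\widetilde Z^{ss})=\Pic^G(\widetilde Z^\circ)$, and $\Pic^G(Y)$ surjects onto this group. By \eqref{eq:PicY}, every line bundle on $X$ is therefore induced by $\OO(\xi)\otimes\mathcal N^{\otimes k}$ for some $\xi\in\widehat G$ and $k\in\Z$, where $\mathcal N=\det\mathcal S\otimes\OO(M\chi)$.

By \eqref{eq:detW}, the group $H_\pi$ acts trivially on the fibre of $\mathcal N$ at $(y_\pi,s_\pi)$. By \eqref{eq:eval}, $\mathcal N$ has an invariant section on $\widetilde Z$ which is non-zero at this point. Every orbit over $z_\pi$ contains this point in its closure, so the section has no zero over $z_\pi$. Hence $\mathcal N$ induces the trivial bundle on $S_\pi$, which proves (c).
\end{proof}

\begin{Corollary}\label{Cor:localtilting}
The morphism $f$ satisfies (i) and (ii) of Theorem \ref{Thm:main}.
\end{Corollary}

\begin{proof}
The variety $X$ is smooth and $Z$ is normal, as $\widetilde Z$ is smooth and $G$ acts freely on $\widetilde Z^{ss}$. The toric local structure and the bound on the fibres follow from Propositions \ref{Prop:global}(a) and \ref{Prop:local}(c).

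Given $\pi$, lift each $D\in\mathcal C$ to a character $\xi_D\in\widehat G$. By Proposition \ref{Prop:local}(d), the bundle $\bigoplus_D\OO(\xi_D)$ pulls back to a tilting bundle on $X\times_ZU_\pi$. So it is tilting over every affine open subset of the image of $U_\pi$. This proves (ii), and it also shows that $R^if_\ast\OO_X=0$ for $i>0$.
\end{proof}

\section{An obstruction to global tilting bundles}\label{sec:obs}

\subsection{Slopes of rigid bundles on the local models}

In this subsection we fix $\pi\in\Pi$. We write $X_U=X\times_ZU_\pi$ and identify $S$ with the fibre over $u_\pi$.

\begin{Proposition}\label{Prop:obstruction}
Let $T$ be a vector bundle of rank $r>0$ on $X_U$ with $\Ext^1(T,T)=\Ext^2(T,T)=0$, and let $v$ be the slope of $T|_S$.
\begin{enumerate}[(a)]
\item If $v=0$, then $T|_{C_1}$ is trivial.
\item The slope $v$ does not lie in $\Gamma_0$.
\end{enumerate}
\end{Proposition}

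\begin{notation}
Put $T_S=T|_S$, $L=c_1(T_S)$, $\kappa=-K\cdot L$ and $m=\operatorname{ch}_2(T_S)$. Split $T|_{C_i}$ into line bundles. Let $d_i^+$ be the sum of the positive degrees that occur, and let $-d_i^-$ be the sum of the negative ones. Then $d_i^+-d_i^-=L\cdot F_i$. Put $\delta^\pm=d_1^\pm+d_2^\pm$.
\end{notation}

The proof has four steps.
\begin{enumerate}[label=Step \arabic*:, leftmargin=*]
\item The bundle $T$ stays rigid on $S$ and on two first-order thickenings of $S$.
\item The thickenings force $\delta^-$ to be small compared with $\delta^+$.
\item If the slope is small, then $H^2(T_S)$ and $H^2(T_S^\vee)$ vanish.
\item We count the endomorphisms of $T_S$ that factor through trivial bundles, and obtain an upper bound for $L^2$.
\end{enumerate}

\subsubsection{Step 1:} For $i=1,2$, let $S_i$ be the first-order neighbourhood of the zero section in $\tot(\OO_S(-F_i)^{\oplus N})\subset X_\pi\times\{0\}$. It is supported over the origin, so we may regard it as a closed subscheme of $X_U$. There is an exact sequence
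\begin{equation}\label{eq:thick}
0\rightarrow\OO_S(F_i)^{\oplus N}\rightarrow\OO_{S_i}\rightarrow\OO_S\rightarrow0.
\end{equation}

\begin{Lemma}\label{Lem:restrict}
For $S'\in\{S,S_1,S_2\}$ we have $H^1(\sEnd T|_{S'})=H^2(\sEnd T|_{S'})=0$.
\end{Lemma}

\begin{proof}
The ideal $\mathcal I$ of $S'$ is generated by the coordinates of $\mathbb A^c$ and by monomials of degree one or two in the fibre coordinates of $X_\pi\rightarrow S$. As $F_1,F_2,B,B_\pi$ are globally generated, $\mathcal I$ is a quotient of a trivial bundle on $X_U$.

The base $U_\pi$ is affine and the fibres have dimension at most two. So $H^3(X_U,-)$ vanishes on coherent sheaves and $H^2(X_U,-)$ is right exact. Hence $H^2(\sEnd T\otimes\mathcal I)=0$, and the claim follows from the long exact sequence.
\end{proof}

\subsubsection{Step 2:} This is where the multiplicity $N$ is used.

\begin{Lemma}\label{Lem:onesided}
If $L\cdot F_i\ge0$, then $(N-2)\,d_i^-\le L\cdot F_i$.
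\end{Lemma}

\begin{proof}
Write $C=C_i$, $T_C=T|_C$ and $d^\pm=d_i^\pm$. Tensor \eqref{eq:thick} with $\sEnd T$. By Lemma \ref{Lem:restrict}, the connecting map
\[
\End(T_S)\longrightarrow H^1(S,\sEnd T_S\otimes\OO_S(F_i))^{\oplus N}
\]
is surjective. Since $H^2(\sEnd T_S)=0$ and $\OO_S(F_i)|_C$ is trivial, the restriction map from $H^1(S,\sEnd T_S\otimes\OO_S(F_i))$ to $\Ext^1(T_C,T_C)$ is surjective as well.

The preimage of $C$ in $S_i$ is the product of $C$ with the first-order neighbourhood of the origin in $\mathbb A^N$. The restriction of $T$ to it is a first-order deformation of $T_C$, given by classes $e_1,\dots,e_N\in\Ext^1(T_C,T_C)$. Up to sign, the associated connecting map is
\begin{equation}\label{eq:comm}
\End(T_C)\longrightarrow\Ext^1(T_C,T_C)^{\oplus N},\qquad\varphi\longmapsto(\varphi e_j-e_j\varphi)_j.
\end{equation}
Connecting maps commute with restriction, so \eqref{eq:comm} is surjective.

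Let $T^+\subseteq T_C$ be the sum of the summands of positive degree. Let $T^-$ be the quotient of $T_C$ by the sum of the summands of non-negative degree. Every endomorphism $\varphi$ induces endomorphisms $\varphi^\pm$ of $T^\pm$. The natural surjection $\Ext^1(T_C,T_C)\rightarrow\Ext^1(T^+,T^-)$, written $e\mapsto\bar e$, sends $\varphi e-e\varphi$ to $\varphi^-\bar e-\bar e\varphi^+$. With $h=\dim\Ext^1(T^+,T^-)$, we conclude that
\[
Nh\le\dim\End(T^+)+\dim\End(T^-).
\]

Let $n^\pm$ be the rank of $T^\pm$. For $p,p'\ge1$ we have $h^0(\OO_{\PP^1}(p'-p))\le p'$, so $\dim\End(T^\pm)\le n^\pm d^\pm$. We also have $h^1(\OO_{\PP^1}(-p-p'))=p+p'-1\ge\max(p,p')$, so $h\ge d^+n^-$ and $h\ge d^-n^+$.

We may assume that $d^->0$. Then $d^+\ge d^->0$ and $h>0$, and we obtain
\[
Nh\le n^+d^++n^-d^-\le\frac{d^+}{d^-}\,h+h.
\]
Thus $(N-1)d^-\le d^+=d^-+L\cdot F_i$.
\end{proof}

\subsubsection{Step 3:} In this step and the next, we assume that
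\begin{equation}\label{eq:hyp}
L^2\ge0,\qquad\kappa\ge0,\qquad\delta^-\le\delta^+,\qquad\kappa+2\delta^+\le r.
\end{equation}

\begin{Lemma}\label{Lem:H2}
We have $H^2(T_S)=H^2(T_S^\vee)=0$.
\end{Lemma}

\begin{proof}
By Lemma \ref{Lem:restrict} we have $\chi(\sEnd T_S)>0$. As $L^2\ge0$, formula \eqref{eq:RR} gives $m>-r/2$. Hence
\begin{equation}\label{eq:chilarge}
\chi(T_S)\ge\chi(T_S^\vee)>\frac{r-\kappa}{2}\ge\delta^+\ge\delta^-.
\end{equation}

Suppose that $H^2(T_S^\vee)\ne0$. By Serre duality there is a largest integer $\beta\ge0$ with $H^0(T_S(K-\beta F_1))\ne0$. By maximality, this space injects into $H^0(C_1,T|_{C_1}(-2))$, whose dimension is at most $d_1^+$.

Lemma \ref{Lem:restrict} and Serre duality give $H^0(\sEnd T_S\otimes\OO_S(K))=0$. A tensor product of two non-zero sections of vector bundles is non-zero, so $H^0(T_S^\vee(\beta F_1))=0$. Therefore
\[
\chi(T_S^\vee)+\beta(r-L\cdot F_1)=\chi(T_S^\vee(\beta F_1))\le h^2(T_S^\vee(\beta F_1))\le d_1^+.
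\]
Since $L\cdot F_1\le\delta^+\le r$, this contradicts \eqref{eq:chilarge}.

If $H^2(T_S)\ne0$, the same argument with $T_S$ and $T_S^\vee$ exchanged gives $\chi(T_S)\le d_1^-$. This again contradicts \eqref{eq:chilarge}.
\end{proof}

\subsubsection{Step 4:} The next inequality does not involve the rank $r$, and it is homogeneous in the remaining quantities. For this reason it applies to slopes arbitrarily close to zero.

\begin{Lemma}\label{Lem:inequality}
We have $L^2\le\frac14\kappa^2+\delta^-(4\delta^++5\delta^-+\kappa)$.
\end{Lemma}

\begin{proof}
Write $T_S=\OO_S^{\oplus(r-t)}\oplus T'$, where $T'$ has rank $t$ and has no trivial direct summand. If $t=0$ there is nothing to prove, so assume $t>0$. The bundle $T'$ has the same invariants $L$, $m$ and $d_i^\pm$ as $T_S$. It also inherits the vanishing statements of Lemmas \ref{Lem:restrict} and \ref{Lem:H2} on $S$.

Put $\eta=t+m$. By \eqref{eq:RR},
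\begin{equation}\label{eq:end}
\dim\End(T')=\eta^2-m^2-L^2,\qquad h^0(T')\ge\eta+\tfrac\kappa2,\qquad h^0(T'^\vee)\ge\eta-\tfrac\kappa2.
\end{equation}
The first formula shows that $|\eta|>|m|$. As $\eta-m=t>0$, we get $\eta>0$.

We next bound the sections of $T'$ that vanish at the point $x=C_1\cap C_2$. Consider the filtration
\[
T'\otimes\mathcal I_x\supset T'(-C_1)\supset T'(-C_1-C_2)\supset T'(-2C_1-C_2)\supset T'(-2C_1-2C_2).
\]
Its successive quotients are
\[
T'|_{C_1}(-1),\qquad T'|_{C_2}(-1),\qquad T'|_{C_1}(-1),\qquad T'|_{C_2}(-2).
\]
Their spaces of sections have dimensions at most $d_1^+,d_2^+,d_1^+,d_2^+$. The last term of the filtration is a subsheaf of $T'(K)$, which has no sections by Lemma \ref{Lem:H2}. Hence $h^0(T'\otimes\mathcal I_x)\le2\delta^+$. In the same way, $h^0(T'^\vee\otimes\mathcal I_x)\le2\delta^-$.

Let $a$ and $b$ be the dimensions of the images of $H^0(T')$ and $H^0(T'^\vee)$ in the fibres at $x$. By \eqref{eq:end},
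\begin{equation}\label{eq:ab}
a\ge\eta+\tfrac\kappa2-2\delta^+,\qquad b\ge\eta-\tfrac\kappa2-2\delta^-.
\end{equation}
The pairing $H^0(T'^\vee)\otimes H^0(T')\rightarrow H^0(\OO_S)=\C$ is zero, because $T'$ has no trivial summand. So the two images annihilate each other, and $a+b\le t=\eta-m$. Together with \eqref{eq:ab}, this gives
\begin{equation}\label{eq:eta}
\eta\le2\delta^++2\delta^--m.
\end{equation}

Choose sections $\varphi_1,\dots,\varphi_b$ of $T'^\vee$ which are linearly independent at $x$, and hence on a dense open set. Then the map
\[
H^0(T')^{\oplus b}\longrightarrow\End(T'),\qquad(s_j)_j\longmapsto\sum_js_j\otimes\varphi_j,
\]
is injective. Since $b\ge0$ and $\eta+\frac\kappa2>0$, formulas \eqref{eq:end} and \eqref{eq:ab} give
\[
\eta^2-m^2-L^2\ge b\left(\eta+\tfrac\kappa2\right)\ge\left(\eta-\tfrac\kappa2-2\delta^-\right)\left(\eta+\tfrac\kappa2\right).
\]
Rearranging and using \eqref{eq:eta}, we obtain
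\begin{align*}
L^2&\le\tfrac14\kappa^2-m^2+\delta^-(2\eta+\kappa)\\
&\le\tfrac14\kappa^2+\delta^-(4\delta^++5\delta^-+\kappa)-(m+\delta^-)^2,
\end{align*}
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:obstruction}]
If $v=0$, then Lemma \ref{Lem:onesided} gives $d_1^-=0$, and so $d_1^+=0$. This proves (a).

Suppose that $v\in\Gamma_0$. Then $L=rv$ is ample and
\[
L^2>\tfrac{3}{10}\kappa^2,\qquad L\cdot(F_1+F_2)<2\kappa,\qquad0<6\kappa\le r.
\]
As $N-2=400$, Lemma \ref{Lem:onesided} gives
\[
\delta^-\le\frac{\kappa}{200},\qquad\delta^-\le\delta^+=\delta^-+L\cdot(F_1+F_2)\le\delta^-+2\kappa.
\]
In particular $\kappa+2\delta^+<6\kappa\le r$, so \eqref{eq:hyp} holds. Lemma \ref{Lem:inequality} now yields
\[
L^2\le\tfrac14\kappa^2+9\delta^-(\kappa+\delta^-)\le\left(\frac14+\frac{9\cdot201}{200^2}\right)\kappa^2<\frac{3}{10}\kappa^2.
\]
This contradiction proves (b).
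\end{proof}

\subsection{From the local models to $X$}

It remains to combine Proposition \ref{Prop:obstruction} with the description of the line bundles on $X$.

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $f:X\rightarrow Z$ be the morphism of Proposition \ref{Prop:global}. Parts (i) and (ii) are Corollary \ref{Cor:localtilting}.

Suppose that $T$ is a tilting bundle on $X$, of rank $r$. By Proposition \ref{Prop:global}(c), applied to $\det T$, there is a $\xi\in\widehat G$ such that $T|_{S_\pi}$ has slope $\pi(\xi/r)$ for every $\pi\in\Pi$. By Proposition \ref{Prop:markings}(b), this slope lies in $\Pic(S)+\mathfrak B$ for some $\pi$. The map $\pi$ is surjective, and twisting by a line bundle preserves tilting bundles. So we may assume that the slope $v$ of $T|_{S_\pi}$ lies in $\mathfrak B$.

The pullbacks of $T$ and $T^\vee$ to $X\times_ZU_\pi$ both satisfy the hypothesis of Proposition \ref{Prop:obstruction}. Part (b) of that proposition shows that neither $v$ nor $-v$ lies in $\Gamma_0$. Hence $v=0$, and by part (a) the bundle $T$ is trivial on the curve $C_1\subset S_\pi$. Then
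\[
\RHom(T,\OO_{C_1}(-1))=R\Gamma(\PP^1,\OO(-1))^{\oplus r}=0.
\]
So $T$ is not a generator, and this contradiction proves (iii).
\end{proof}

In the McKay correspondence, the points of a resolution correspond to modules over an algebra. Theorem \ref{Thm:main} rules out any description of $X$ of this kind.

\begin{Corollary}
There is no ring $\Lambda$ with an exact equivalence between the derived category of quasi-coherent sheaves on $X$ and the derived category of $\Lambda$-modules that sends every skyscraper sheaf $\OO_p$ to a module in degree zero.
\end{Corollary}

\begin{proof}
The object $T$ corresponding to $\Lambda$ would be a compact generator, hence a perfect complex, without higher self-extensions. For every closed point $p$, the complex $\RHom(T,\OO_p)$ would be concentrated in degree zero. So $T$ would be a vector bundle, and therefore a tilting bundle.
\end{proof}

\begin{remark}
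The proof applies over every affine open subset of $Z$ containing the finitely many points $z_\pi$, because line bundles on its preimage extend to the smooth variety $X$. Thus each $z_\pi$ has an affine neighbourhood over which a tilting bundle exists, but no affine neighbourhood of all of them has this property.
\end{remark}

\begin{remark}
By \eqref{eq:detW}, the canonical bundle of $X$ restricts to the ample class $M\pi(\chi)$ on $S_\pi$, so $f$ is not crepant. Two features of the argument stand in the way of a Calabi-Yau version. First, Lemma \ref{Lem:onesided} needs the normal bundle of $S$ to be very negative along the rulings, whereas in a Calabi-Yau manifold its degree on a ruling is $-2$. Second, Lemma \ref{Lem:inequality} only excludes classes with $4L^2>(K\cdot L)^2$, and by the Hodge index theorem there are none on a surface with $K^2\ge4$. We do not know whether the local existence of tilting bundles implies their global existence for projective crepant resolutions of affine varieties. We also do not know whether our variety $X$ has a tilting complex.
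\end{remark}

\end{document}
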